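\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\orb}{\mathrm{orb}}\newcommand{\ch}{\mathrm{ch}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}\newcommand{\rk}{\mathrm{rk}\,}\newcommand{\DHm}{\mathrm{DH}}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
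\newtheorem{exem}[theo]{Example}
\theoremstyle{plain}
\newtheorem*{theox}{Main Theorem}
\newtheorem*{corox}{Corollary}

\title[Uniformization of unstable log Fano pairs]{Miyaoka--Yau inequality and uniformization of unstable log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be any log Fano pair with standard coefficients. We prove sharp inequalities between the Harder--Narasimhan slopes of its canonical extension and its K-instability, its volume and its second Chern class. Equality in either of the last two characterizes finite quotients of weighted projective spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler--Einstein Fano manifold of dimension $n$ satisfies the Miyaoka--Yau inequality
$$\left(2(n+1)c_2-nc_1^2\right)\cdot c_1^{n-2}\geq 0,$$
with equality only for $\PP^n$. Tian \cite{Tia92} interpreted it as the Bogomolov--Gieseker inequality for the canonical extension of the tangent bundle. This point of view led to a numerical characterization of the quotients $\PP^n/G$, among klt varieties in \cite{GKP22,DGP24} and among pairs with standard coefficients in \cite{Dai25}. The analogous results in non-positive curvature are in \cite{CGG24}.

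In positive curvature, these theorems assume that the canonical extension is semistable. This fails for the simplest non-developable orbifolds, the weighted projective spaces. Two questions arise. What replaces the inequality and the uniformization theorem for an arbitrary log Fano pair? And how is the instability of the canonical extension controlled by K-stability? Hisamoto and Iwai \cite{HI26} gave a first answer for $\Delta=0$, using a bound on the \emph{smallest} slope in terms of the $\delta$-invariant. The aim of this paper is to treat the whole Harder--Narasimhan filtration.

Let $(X,\Delta)$ be a complex log Fano pair of dimension $n\geq2$ with standard coefficients, and let $L:=-(K_X+\Delta)$. We use the following invariants.
\begin{itemize}
\item The Harder--Narasimhan slopes $\mu_0\geq\dots\geq\mu_n$ of the canonical extension $\cE_{(X,\Delta)}$ with respect to $L$, repeated according to ranks and normalized by $\sum\mu_i=1$.
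\item The index $\iota$: the largest integer dividing the orbifold anticanonical bundle of the orbifold universal cover. This cover is finite by \cite{Bra21}.
\item The normalized volume $\nvol(C)$ of the vertex of the cone $C=\mathrm{Spec}\bigoplus_k H^0(X,\lfloor kL\rfloor)$. One has $0<\nvol(C)\leq L^n$, with equality exactly when the pair is K-semistable \cite{Li17,LX20}.
\end{itemize}
For coprime positive integers $w=(w_0,\dots,w_n)$, we denote by $\cP(w)$ the orbifold $[(\C^{n+1}\setminus 0)/\C^\times]$ with these weights, as well as the associated pair.

\begin{theox}
The slopes $\mu_i$ are positive, and the following inequalities hold:
\begin{align*}
(i)&\qquad \nvol(C)\leq (n+1)^{n+1}\,\mu_0\cdots\mu_n\;L^n,\\
(ii)&\qquad \iota\;|\pi_1^{\orb}(X,\Delta)|\;\mu_0\cdots\mu_n\;L^n\leq 1,\\
(iii)&\qquad \left(2(n+1)c_2(X,\Delta)-nc_1(X,\Delta)^2\right)\cdot L^{n-2}\geq-\sum_{i<j}(\mu_i-\mu_j)^2\;L^n.
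\end{align*}
Equality in $(ii)$ is equivalent to equality in $(iii)$. It holds if and only if $(X,\Delta)$ is the quotient of some $\cP(w)$ by a finite group, and then $(i)$ is an equality too.
\end{theox}

Eliminating the slopes gives an inequality between Chern numbers and K-stability alone.

\begin{corox}
Define $x\in(0,1]$ by $x^n(n+1-nx)=\nvol(C)/L^n$. Then $x\geq\min\{1,\delta(X,\Delta)\}$ and
$$\left(2(n+1)c_2(X,\Delta)-nc_1(X,\Delta)^2\right)\cdot L^{n-2}\geq-n(1-x)^2\,L^n.$$
Equality holds if and only if $(X,\Delta)$ is a finite quotient of some $\cP(a,\dots,a,b)$ with $a\leq b$.
\end{corox}

\emph{Remarks on the theorem:}

If all the slopes are equal, the equality case of $(iii)$ is the theorem of \cite{Dai25}, and $(ii)$ contains Fujita's bound $L^n\leq(n+1)^n$ \cite{Fuj18}. The inequality $(iii)$ itself is a standard consequence of the Bogomolov--Gieseker inequality. The point here is its equality case.

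The main difficulty is $(i)$. For a K-semistable pair it forces all the slopes to be equal. This semistability was first obtained analytically, see \cite{Tia92,DGP24,Dai26}. For $\Delta=0$, algebraic proofs were recently found by Xu--Zhuang \cite{XZ26} for the tangent sheaf, and by Papazachariou \cite{Pap26} for both sheaves. Inequality $(i)$ is a quantitative version which is sharp for every rational choice of positive slopes. We deduce it from a bound for the H-invariant of a Fano variety, Theorem~\ref{entropy}.

The theorem of \cite{HI26} is the inequality of the corollary for $\Delta=0$, with $\min\{1,\delta\}$ in place of $x$. Its extremal varieties are the quasi-\'etale quotients of $\PP(1,\dots,1,b)$. Note that the corollary is not sharp for general weights. We do not obtain an error term which depends on K-stability alone and is sharp for all $\cP(w)$.\\

\emph{Strategy of the proof:}

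The terms of the Harder--Narasimhan filtration of the tangent sheaf are algebraic foliations. In \cite{XZ26,Pap26}, one such foliation is used to filter the section ring by slopes of direct images. The singularities of this filtration are bounded by weak positivity, and its volume by a refined Le Potier--Simpson estimate on a projective space. We take this scheme from these papers, as well as the use of globally generated subsheaves \cite{XZ26} and of multiplication by sections from the base \cite{Pap26}.

Treating the foliations separately does not give $(i)$. We construct the filtrations recursively, each one entering the slope function of the next in the manner of Faltings--W\"ustholz \cite{FW94}. The count of sections then has to keep track of the previous weights. We do this with a Wronskian argument and the Brunn--Minkowski inequality. The sums $\sum e^{-\text{weight}}$ turn out to telescope.

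For $(ii)$, Wronskians bound the Hilbert series of the cone by that of a weighted polynomial ring. Related jet estimates for the slopes of the tangent sheaf appear in \cite{BY26}. If the leading terms agree, the third Laurent coefficient gives the reverse of $(iii)$. Finally, equality in $(iii)$ splits the canonical extension of the universal cover, as in \cite{GKP22,HI26}, and we apply the Zariski--Lipman theorem to the cone.\\

\emph{Organisation of the paper:}

Section 2 collects facts on orbifolds, cones and filtered sheaves. Section 3 deals with klt Fano varieties and their H-invariant. The theorem and its corollary are proved in Section 4, and Section 5 gives examples.

\section{Orbifolds and cones}

\subsection{Generalities on pairs}

We follow \cite{CGG24,Dai25}. Log Fano pairs are projective and klt. Outside a subset of codimension at least $3$, the pair $(X,\Delta)$ is an orbifold, which we regard as a smooth stack $\cX$. The canonical extension
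$$0\longrightarrow\cO\longrightarrow\cE\longrightarrow\cT_\cX\longrightarrow0$$
has extension class $c_1(L)$. We set $\deg\cF:=c_1(\cF)\cdot L^{n-1}/L^n$. The \emph{slopes} of a torsion free sheaf are its Harder--Narasimhan slopes, repeated according to ranks. A subsheaf of rank $r$ has degree at most the sum of the $r$ largest slopes. Semistability is preserved by finite pullbacks and tensor operations \cite[Ch.~3]{HL10}; for orbisheaves, this is seen on an adapted Galois cover.

We use the following fact, see \cite[Thm.~3.1]{HI26}: \emph{the canonical extension of a klt Fano variety has positive slopes.} The same then holds for the tangent sheaf, which is a quotient of it.

\subsection{Cones and valuations}\label{cones}

Let $\cO(1)$ be a line bundle on $\cX$ with $\cO(a)\simeq\omega_\cX^{-1}$, and let $\eta:=c_1(\cO(1))$. The ring $R=\bigoplus_kH^0(\cX,\cO(k))$ is Gorenstein and klt, and the Seifert $\C^\times$-bundle $\mathrm{Spec}\,R\setminus\{0\}\to X$ has branch divisor $\Delta$, see \cite{Kol04}. The sheaf $\cE$ corresponds to the graded module $\mathrm{Der}(R)$. For $a=1$ we get the cone $C$.

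Let $\xi$ be the degree valuation. Any $\C^\times$-invariant valuation has the form $u=v+t\xi$, where $v$ is a valuation on $X$. It is centered at the vertex when $t>0$. Let $\DHm_v$ be the limit distribution of $v/k$ on $R_k$. The log discrepancy and, for $t>0$, the volume are
$$A(u)=A_{X,\Delta}(v)+ta,\qquad \vol(u)=\vol(\xi)\int(\lambda+t)^{-n-1}\,\DHm_v(d\lambda),\qquad\vol(\xi)=\eta^n.$$
The normalized volume is the minimum of $A(u)^{n+1}\vol(u)$. It is attained by an invariant quasi-monomial valuation \cite{Xu20,XZ21}.

For $v$ quasi-monomial, $\DHm_v$ is the distribution of a linear function with minimum $0$ on an Okounkov body. By convexity,
\begin{equation}\label{homothety}
\lambda\longmapsto\DHm_v([0,\lambda])/\lambda^n\quad\text{is non-increasing.}
\end{equation}
The support of $\DHm_v$ is bounded by a fixed multiple of $A_{X,\Delta}(v)$, because the $\alpha$-invariant is positive \cite{BJ20}.

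\subsection{Restriction to a surface}

\begin{lemm}\label{surface}
Assume that $\pi_1^\orb(X,\Delta)=1$ and take $a=\iota$. There is a compact orbifold surface $\cS\subseteq\cX$, cut out by $n-2$ general hypersurfaces in very ample multiples of $L$, such that:
\begin{enumerate}
\item $\cE_{|\cS}$ has the same slopes as $\cE$;
\item for $1\leq k\leq\iota$, sections of $\cE^\vee(k)$ on $\cS$ extend to $\cX$;
\item $H^1(\cS,\cO(k))=0$ for all $k\in\Z$;
\item $\cS$ is simply connected, and every line bundle on $\cS$ numerically proportional to $L$ is some $\cO(k)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We cut successively by hypersurfaces of large degree. Point (1) is the restriction theorem \cite[Thm.~5.2, Cor.~5.4]{Lan04}, applied on a resolution of an adapted cover. Point (2) is the Enriques--Severi--Zariski lemma for the reflexive sheaves on $X$ defined by the $\cE^\vee(k)$. Point (3) holds because the quotient of $R$ by the equations of $\cS$ is Cohen--Macaulay of dimension $3$.

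For (4), let $\mathcal{C}\to\cX$ be the $\C^\times$-bundle of $\cO(1)$. Its fundamental group is generated by the fibre, and a connected cover of degree $p$ would give a $p$-th root of $\cO(1)$. Hence $\mathcal{C}$ is simply connected. Let $X^*=X_{\mathrm{reg}}\setminus|\Delta|$. The pair $(X^*,X^*\cap\cS)$ is $2$-connected by the Lefschetz theorem \cite[Part II, \S5.1]{GM88}. So the restrictions of $\mathcal{C}$ to these two spaces have the same fundamental group. Killing the meridians of the divisors above $\Delta$ on both sides, we find that $\mathcal{C}_{|\cS}$ is simply connected. Thus $\cS$ is simply connected and $\cO(1)_{|\cS}$ has no non-trivial root. Since $\mathrm{Pic}(\cS)$ embeds in the lattice $H^2(\cS,\Z)$, the claim follows.
\end{proof}

\subsection{Filtered sheaves}\label{filtered}

A decreasing filtration of a vector space is described by the function $H$ which gives the largest index of a step containing a vector. Its \emph{weights} are the values of $H$ on an adapted basis, and $\wt$ is their sum. Subspaces and quotients carry the induced filtrations.

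Let $M$ be an ample $\Q$-divisor on a normal projective variety $Y$ of dimension $q$. Write $\deg_MD:=D\cdot M^{q-1}/M^q$, and fix $c\in\Q_{>0}$. A \emph{filtered sheaf} is a torsion free sheaf $\cG$ with a filtration of its generic fibre having rational weights. Following \cite{FW94}, its \emph{$c$-slope} is
$$\left(c\deg_M\cG+\wt\,\cG\right)/\rk\cG.$$
Choose an integer $p>0$ clearing the denominators of the weights, and let $z$ be a coordinate on $\PP^1$. The \emph{Rees sheaf} $\widetilde{\cG}$ on $Y\times\PP^1$ is the pullback of $\cG$ away from $z=0$, and is generated by the sections $z^{-pH(s)}s$ near $z=0$. For the polarization $M+\frac{pc}{q}[z=0]$, its slope is $pM^q$ times the $c$-slope of $\cG$. Its Harder--Narasimhan filtration is $\C^\times$-invariant, so it comes from subsheaves of $\cG$. Therefore the usual results on Harder--Narasimhan filtrations, finite pullbacks and tensor products hold for $c$-slopes.

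\section{Klt Fano varieties}

In this section $X$ is a klt Fano variety of dimension $n$, and $L=-K_X$. Its H-invariant \cite{DS20,HL24} is
$$\mathbf{h}(X):=\inf_v\left(A(v)+\log\int e^{-\lambda}\,\DHm_v(d\lambda)\right).$$
The infimum is attained by a unique valuation, which is quasi-monomial \cite{HL24,BLXZ23}.

\begin{theo}\label{entropy}
Let $\tau_1,\dots,\tau_n$ be the slopes of $\cT_X$. Then $e^{\mathbf{h}(X)}\leq\prod_{i=1}^n(n\tau_i)$.
\end{theo}

\subsection{The filtration associated to a foliation}\label{construction}

Let $0\neq\cF\subsetneq\cT_X$ be a term of the Harder--Narasimhan filtration. Its slopes are positive, so it is a foliation with algebraic leaves \cite{KST07}. Let $K\subset\C(X)$ be its field of first integrals, of transcendence degree $q=\rk\cT_X/\cF$. Divisors on models of $K$ are pulled back to a high smooth model $X'\to X$, which defines their degree $\deg$. We fix a rational $\varepsilon>0$.

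\begin{lemm}\label{polarization}
There is an ample $\Q$-divisor $M$ on a smooth model $Y$ of $K$ such that $\deg M=1$, and $\deg_MD\leq(1+\varepsilon)\deg D$ for every nef divisor $D$ on any higher model.
\end{lemm}

\begin{proof}
Consider all nef and big $\Q$-divisors $M$ of degree $1$ on all models of $K$. The Khovanskii--Teissier inequality $M^q\cdot L^{n-q}\leq L^n$ bounds their volumes. Take $M$ ample with $M^q$ close to the supremum. If some $D$ violates the statement, rescale it so that $\deg D\leq1$ and $\deg_MD\geq1+\varepsilon$. Once normalized to degree $1$, the divisor $M+tD$ has volume at least
$$M^q\,\frac{1+qt(1+\varepsilon)}{(1+t)^q}.$$
For a small $t$ depending only on $q$ and $\varepsilon$, this exceeds the supremum.
\end{proof}

\noindent\emph{Setup.} Let $D$ be a nef $\Q$-divisor on a model of $K$, let $t,\ell\in\Q_{>0}$, and put
$$c:=q\left(\frac1t-\frac1{t+\ell}\right).$$
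For $k$ sufficiently divisible, let
$$S:=H^0(X',k(L+D)),\qquad S':=H^0(X',k(L+D+\ell M)).$$
We regard both as spaces of rational sections of $kL$, so that $W:=K\cdot S\subseteq K\cdot S'$. Let $H'$ be a $K$-linear filtration of $K\cdot S'$ with non-negative rational weights.

We define subspaces $S=V_0\supsetneq V_1\supsetneq\cdots$ as follows. If $V_i\neq0$, it generates a torsion free sheaf on $Y$ with generic fibre $K\cdot V_i$, filtered by $H'$. Let $\cQ_i$ be its last Harder--Narasimhan quotient for the $c$-slope, and let $\lambda_i\geq0$ be the $c$-slope of $\cQ_i$. We set
$$V_{i+1}:=\ker\left(V_i\to H^0(Y,\cQ_i)\right),\qquad H(s):=\max\{\lambda_i\mid s\in K\cdot V_i\}.$$
Then $H$ is a $K$-linear filtration of $W$ with non-negative rational weights.

\subsection{Counting sections}

For a filtered $\C$-vector space $U$ with weights $h_1,h_2,\dots$, put $Z(U,H):=\sum e^{-h_i/k}$. This is additive in exact sequences with induced filtrations.

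\begin{lemm}\label{count}
As $k\to\infty$, uniformly in $H'$,
$$Z(S',H')\geq(1-o(1))\left(1+\ell/t\right)^qe^{ct}\,Z(S,H).$$
\end{lemm}

\begin{proof}
Fix a finite morphism $\varphi\colon Y\to\PP^q$ with $\varphi^*\cO(1)=pM$, and give $\cO(1)$ the degree $p$. Fix $i$, and let $U:=V_i/V_{i+1}\subseteq H^0(\PP^q,\varphi_*\cQ_i)$. On a Galois closure of $\varphi$, the pullback of $\varphi_*\cQ_i$ is a filtered subsheaf of the sum of the conjugates of $\cQ_i$. Hence the $c$-slopes of $\varphi_*\cQ_i$ are at most $\lambda_i$.

Filter the trivial bundle $U\otimes\cO_{\PP^q}$ by the kernels of the jet maps. The $j$-th graded piece $\cG_j$ is a subsheaf of $\varphi_*\cQ_i\otimes\mathrm{Sym}^j\Omega^1_{\PP^q}$. As $\Omega^1_{\PP^q}$ is semistable of slope $-p(q+1)/q$, and $\sum\deg\cG_j=0$, we get
\begin{equation}\label{wronski}
\sum_j\left(\wt\,\cG_j+cp\,\tfrac{q+1}{q}\,j\,\rk\cG_j\right)\leq\lambda_i\dim U.
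\end{equation}

At a general point, choose affine coordinates $y$ and a frame $(e_w)$ of $\varphi_*\cQ_i$ adapted to the filtration, with weights $h_1\leq h_2\leq\cdots$. Order the terms $y^\alpha e_w$ by $|\alpha|$, then by $w$, then lexicographically. Let $\Sigma_w\subset\N^q$ be the set of $\alpha$ such that $y^\alpha e_w$ is the lowest term of an element of $U$. Let $n_w:=|\Sigma_w|$, so that $\sum n_w=\dim U$. For $n_w>0$, let $u_w:=(q!\,n_w)^{1/q}$.

The set $\Sigma_w+[0,1)^q$ has the same volume as the simplex $\{\alpha\geq0,\ |\alpha|\leq u_w\}$. So the mean of $|\alpha|$ on it is at least $qu_w/(q+1)$. Putting $t_w:=pu_w/k$, inequality \eqref{wronski} yields
\begin{equation}\label{mean}
\sum_wn_w\left(h_w/k+ct_w\right)\leq\left(\lambda_i/k+O(1/k)\right)\dim U.
\end{equation}

Let $P$ be the space of polynomials in $y$ of degree at most $l:=k\ell/p$. The lowest terms of $U\cdot P$ include all $y^{\alpha+\beta}e_w$ with $\alpha\in\Sigma_w$ and $|\beta|\leq l$. For fixed $w$, the corresponding unit cubes cover the sum of $\Sigma_w+[0,1)^q$ and the simplex of size $l-q$. By the Brunn--Minkowski inequality, their number is at least
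$$n_w\left(1+\frac{l-q}{u_w}\right)^q\geq(1-o(1))\,n_w\left(1+\frac{\ell}{t_w}\right)^q\geq(1-o(1))\,n_w\left(1+\frac\ell t\right)^qe^{-c(t_w-t)}.$$
The last step compares the convex function $q\log(1+\ell/\,\cdot\,)$ with its tangent at $t$.

The weight of a section is at most the weight of its lowest term. Hence, by Jensen's inequality and \eqref{mean},
\begin{align*}
Z(U\cdot P,H')&\geq(1-o(1))(1+\ell/t)^qe^{ct}\sum_wn_we^{-h_w/k-ct_w}\\
&\geq(1-o(1))(1+\ell/t)^qe^{ct}\,e^{-\lambda_i/k}\dim U.
\end{align*}
Now $S\cdot P\subseteq S'$, and $V_iP/V_{i+1}P$ maps onto $U\cdot P$ without lowering weights. Moreover $H\geq\lambda_i$ on $V_i$. Summing over $i$ gives the lemma.
\end{proof}

\subsection{Singularities of the filtration}

Let $H$ be any $K$-linear filtration of $W$ with rational weights, and let $\vartheta\in\Q$. For $N$ sufficiently divisible, consider the products $s_1\cdots s_N$ of elements of $W$ with $\sum H(s_i)\geq Nk\vartheta$. Let $\mathfrak{b}$ be their base ideal on the generic fibre over $K$, raised to the formal power $1/Nk$. Call a valuation \emph{horizontal} if it is trivial on $K$. For such a valuation, linear programming duality gives
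\begin{equation}\label{LP}
k\,v(\mathfrak{b})=\sup_{x\geq0}\Big(xk\vartheta+\min_{s\in W\setminus0}\big(v(s)-xH(s)\big)\Big).
\end{equation}
The supremum is attained if $\mathfrak{b}\neq0$.

\begin{defi}
We say that $H$ is \emph{$\vartheta$-singular} if $\mathfrak{b}=0$, or if there is no $g\in\C(X)^\times$ such that $A(v)+v(g)>v(\mathfrak{b})$ for all horizontal divisorial valuations $v$.
\end{defi}

In other words, $\lceil K_{X'/X}\rceil$ has no non-zero section on the generic fibre lying in the multiplier ideal of $\mathfrak{b}$ and of the boundary $\Theta:=\lceil K_{X'/X}\rceil-K_{X'/X}$. By base change, the same then holds on a general fibre.

Assume that $H$ is $\vartheta$-singular, and let $g$ be a non-zero section of $\lceil K_{X'/X}\rceil$ on the generic or on a general fibre. Then there is a valuation $v$ such that
\begin{equation}\label{dagger}
H(s)\leq v(s)+k\big(\vartheta-A(v)-v(g)\big)\qquad\text{for all }s\in W.
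\end{equation}
Indeed, if $\mathfrak{b}=0$ we take the trivial valuation. Otherwise, a fixed log resolution carries a horizontal divisor $E$ with $0<A(E)+\ord_E(g)\leq\ord_E(\mathfrak{b})$. On a general fibre, $\ord_E(g)$ is computed along one component of the trace of $E$. Since $W$ has no base point on the generic fibre, the optimal $x$ in \eqref{LP} is positive, and $v=\ord_E/x$ works.

We return to the setup of \S\ref{construction}.

\begin{lemm}\label{singular}
Assume that $t\geq\deg(\cT_X/\cF)+\deg D$ and that $H'_{|W}$ is $\vartheta'$-singular. Put $c':=(1+\varepsilon)c$. Then $H$ is $\vartheta$-singular for every rational $\vartheta>\vartheta'+c't$.
\end{lemm}

\begin{proof}
\textbf{Step 1: slopes on $X$.} Let $\mathcal{V}_i$ be the image of $V_i\otimes\cO_X$ in $(K\cdot V_i)\otimes_K\C(X)$, filtered by $H'$. We claim that its $c'$-slopes with respect to $L$ are at least $\lambda_i$.

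The foliation acts on $\mathcal{V}_i$ by derivations and preserves the filtration. Let $\mathcal{V}_i/\mathcal{N}$ be the last Harder--Narasimhan quotient. The induced filtered linear map $\mathcal{N}\otimes\cF\to\mathcal{V}_i/\mathcal{N}$ vanishes, because $\cF$ has positive slopes. So this quotient is defined over $K$. It is generated by $V_i$, hence its determinant comes from a nef divisor on a model of $K$, through a map to a Grassmannian. By Lemma~\ref{polarization}, its $c'$-slope on $X$ is at least its $c$-slope on $Y$. The latter is at least $\lambda_i$.

\medskip\noindent
\textbf{Step 2: the leaves through a curve.} Form the Rees sheaves $\widetilde{\mathcal{V}}_i$ as in \S\ref{filtered}, with $p$ large. Let $\Gamma\subset X\times\PP^1$ be a general complete intersection curve of large degree for the polarization given there. Let $P:=\Gamma\cap\{z=0\}$ and $e:=\deg P$. A divisor $G$ on $X$ has $G\cdot\Gamma=pec'\deg G$. By the Mehta--Ramanathan theorem, the usual slopes of $\widetilde{\mathcal{V}}_{i|\Gamma}$ are at least $pe\lambda_i$.

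The curve $\Gamma$ lies over the locus where $X'\to X$ is an isomorphism and $\cF$ is a subbundle. Let $f\colon\mathcal{Z}\to\Gamma$ be a smooth projective model of the family of leaves through the points of $\Gamma$, with its morphism to $X'$. The local leaves form a smooth branch along the tautological section $\sigma$. We can therefore choose $\mathcal{Z}$ so that $\sigma$ has normal bundle $\cF_{|\Gamma}$. Near $P$, we take for $\mathcal{Z}$ the pullback of the family of general fibres of $X'$ over a model of $K$.

The bundle $\bigoplus\bigotimes_i\mathrm{Sym}^{a_i}\widetilde{\mathcal{V}}_{i|\Gamma}$, with the sum over $\sum a_i=N$ and $\sum a_i\lambda_i\geq Nk\vartheta$, has slopes at least $peNk\vartheta$. Choose a $\Q$-divisor $B$ on $\Gamma$ with $D_{|\Gamma}-B$ integral and $pe\vartheta-2\leq\deg B\leq pe\vartheta-1$. For $N$ large and divisible, the twist of this bundle by $-NkB$ is globally generated. For a large integer $b$, which clears the poles along $P$, its sections define a linear subsystem of
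$$\big|Nk\big(L+f^*(D_{|\Gamma}-B+bP)\big)\big|.$$
Its base ideal on a general fibre is $\mathfrak{b}^{Nk}$. Let $\Xi$ be the sum of $\Theta$ and of $1/Nk$ times a general member. The divisor $L+\Theta$ is integral, and the bundle
$$\cG:=f_*\Big(\cO_{\mathcal{Z}}\big(K_{\mathcal{Z}/\Gamma}+L+\Theta+f^*(D_{|\Gamma}-B+bP)\big)\otimes\mathcal{J}(\Xi)\Big)$$
is nef, by the semipositivity of direct images twisted by multiplier ideals \cite[Thm.~21.1]{HPS18}.

Suppose that $H$ is not $\vartheta$-singular. Then $\cG\neq0$. As $\sigma$ passes through a general point of $X$, restriction to $\sigma$ is a non-zero map from $\cG$ to a line bundle. Since $\sigma$ avoids $\Theta$, this line bundle has degree at most
\begin{equation}\label{target}
pec't-pe\vartheta+2+be.
\end{equation}

\medskip\noindent
\textbf{Step 3: vanishing along $P$.} Near a point of $P$, write a section of $\cG$ as $z^a\tilde g$, where $\tilde g$ restricts to a section $g\neq0$ on the fibre. Apply \eqref{dagger} to $H'$, $\vartheta'$ and $g$. Let $\tilde v$ be the monomial valuation on $\mathcal{Z}$ obtained from $v$ by giving $z$ the weight $1/p$. The local generators of the Rees sheaves satisfy
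$$\tilde v\big(z^{-pH'(s)}s\big)\geq k\big(A(v)+v(g)-\vartheta'\big).$$
Also $\tilde v(\tilde g)\leq v(g)$. Membership in $\mathcal{J}(\Xi)$ therefore implies
$$\frac{a+1}{p}+v(g)+A(v)>A(v)+v(g)-\vartheta'+\frac bp,$$
that is $a>b-p\vartheta'-1$. So the restriction map vanishes to at least this order at each of the $e$ points of $P$. As $\cG$ is nef, \eqref{target} gives
$$0\leq pe\,(c't+\vartheta'-\vartheta)+e+2.$$
This is false for $p$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{entropy}}

Let $0=\cF_0\subset\dots\subset\cF_{s+1}=\cT_X$ be the Harder--Narasimhan filtration, with ranks $r_j$ and slopes $\sigma_1>\dots>\sigma_{s+1}>0$ on the quotients. If $s=0$, the trivial valuation gives the result. Otherwise, for $1\leq j\leq s$, let $K_j$, $q_j$, $M_j$ be attached to $\cF_j$ as above, so that $K_1\supset\dots\supset K_s$. Set
$$\ell_j:=q_j(\sigma_j-\sigma_{j+1}),\qquad t_j:=q_j\sigma_{j+1},\qquad D_j:=\sum_{i>j}\ell_iM_i,\qquad S_j:=H^0(X',k(L+D_j)),$$
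where $D_j$ and $S_j$ are also defined for $j=0$. Summation by parts gives
$$t_j=\deg(\cT_X/\cF_j)+\deg D_j,\qquad 1+\deg D_0=n\sigma_1.$$

Start from the filtration $H_0=0$. Apply \S\ref{construction} successively with $S=S_j$, $S'=S_{j-1}$ and $H'=H_{j-1}$. This produces constants $c_j$ and filtrations $H_j$. If $H_{j-1}$ is $\vartheta'$-singular over $K_{j-1}$, its restriction is $\vartheta'$-singular over $K_j$, because there are more horizontal valuations and fewer sections. Also $H_0$ is $\varepsilon$-singular. By Lemma~\ref{singular}, $H_s$ is $\vartheta$-singular for some $\vartheta=\sum c_jt_j+O(\varepsilon)$ independent of $k$.

Apply \eqref{dagger} with $g=1$. We get a valuation $v$ with $H_s\leq v+k(\vartheta-A(v))$ on $S_s=H^0(X,kL)$. In particular $A(v)\leq\vartheta$, since $H_s\geq0$ and $kL$ is free. By the Khovanskii--Teissier inequality,
$$Z(S_0,H_0)=\dim S_0\leq(1+o(1))(n\sigma_1)^n\dim S_s.$$
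Lemma~\ref{count} now gives
$$e^{A(v)}\frac{Z(S_s,v)}{\dim S_s}\leq e^{\vartheta}\frac{Z(S_s,H_s)}{\dim S_s}\leq(1+o(1))\,e^{O(\varepsilon)}(n\sigma_1)^n\prod_{j=1}^s\Big(\frac{\sigma_{j+1}}{\sigma_j}\Big)^{q_j}.$$
The last two factors multiply to $\prod_{j=1}^{s+1}(n\sigma_j)^{r_j}=\prod_i(n\tau_i)$.

Finally, let $G$ be the concave transform of $v$ on an Okounkov body. The weights of $v/k$ on $S_s$ are at most the values of $G$ at the corresponding lattice points. Averages of a concave function with values in $[0,1]$ over these points exceed its mean by at most $o(1)$, uniformly in the function \cite[Lemma~2.2]{BJ20}. Applying this to $1-e^{-G}$, we get
$$\int e^{-\lambda}\,\DHm_v(d\lambda)\leq\frac{Z(S_s,v)}{\dim S_s}+o(1).$$
We conclude by letting $k\to\infty$ and then $\varepsilon\to0$.\qed

\section{Proof of the main Theorem}

We return to a log Fano pair $(X,\Delta)$ and write $m:=n+1$. The equalities for quotients of $\cP(w)$ are checked in Example~\ref{wps}.

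\subsection{Proof of $(i)$}

Let $R$ be the ring of $C$. Multiply its grading by a positive integer $a$, so that $A(\xi)=a$ and $\vol(\xi)=L^n/a^m$. Put $w_i:=a\mu_i$. For $N\geq2$, let
$$X_N:=\mathrm{Proj}\,R[z_1,\dots,z_N],\qquad\deg z_i=1,\qquad d:=a+N.$$
The action of $\C^\times$ on $C\times\C^N$ is free in codimension $1$. So $X_N$ is a klt Fano variety of dimension $n+N$ with $\omega^{-1}=\cO(d)$.

\medskip\noindent
\textbf{Step 1: upper bound for $\mathbf{h}(X_N)$.} We measure degrees in multiples of $\cO(1)$. The degree of a graded module is read off the first two terms of the quotient of its Hilbert series by that of the ring, so adding variables does not change it. The canonical extension of $X_N$ corresponds to $\mathrm{Der}(R)[z]\oplus R[z](1)^{\oplus N}$. Its quotients have positive degree, hence $\mu_n>0$. We now fix $a$ with $w_n\geq2$.

The sheaf defined by $\mathrm{Der}(R)[z]$ injects into $\cT_{X_N}$, and the quotient has rank $N-1$ and degree $N$. So the slopes of $\cT_{X_N}$ majorize the decreasing sequence $w_0,\dots,w_n,\frac N{N-1},\dots,\frac N{N-1}$. Their product is therefore at most the product of this sequence. By Theorem~\ref{entropy},
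\begin{equation}\label{upper}
e^{\mathbf{h}(X_N)}\leq\Big(\frac{n+N}{a+N}\Big)^{n+N}\Big(\frac N{N-1}\Big)^{N-1}\prod w_i\ \xrightarrow[N\to\infty]{}\ e^{m-a}\prod w_i.
\end{equation}

\noindent
\textbf{Step 2: lower bound.} By uniqueness, the valuation computing $\mathbf{h}(X_N)$ is invariant under the torus acting on $C$ and on each $z_i$. It lifts to a valuation $fz^\alpha\mapsto u(f)+\sum\alpha_ib_i$ on $R[z]$, with $u$ invariant and quasi-monomial. Adding a multiple of the degree, we arrange that $A(u)+\sum b_i=0$. Then $e^{\mathbf{h}(X_N)}$ is the asymptotic average of $\exp(-u(f)-\sum\alpha_ib_i)$ in total degree $d$.

Given the degree $k$ of $f$, the exponent $\alpha$ is uniformly distributed on a simplex of size $d-k$. By Jensen's inequality, replacing each $b_i$ by their mean $\bar b$ lowers the average. The valuation $u':=u-\bar b\xi$ has $A(u')=-d\bar b$. Write $u'=v+t'\xi$ and $d\omega:=\frac{k^n}{n!}\,dk\,\DHm_v(d\lambda)$. We obtain
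$$e^{\mathbf{h}(X_N)}\geq e^{A(u')}\,\frac{\int_{k\leq d}e^{-k(\lambda+t')}(1-k/d)^{N-1}\,d\omega}{\int_{k\leq d}(1-k/d)^{N-1}\,d\omega}.$$
The denominator tends to $1$. Fix $0<\varepsilon<1/2$ and put $t:=t'+1+\varepsilon$. For $k\leq\varepsilon d$ we have $(1-k/d)^{N-1}\geq e^{-(1+\varepsilon)k}$. Hence
$$e^{\mathbf{h}(X_N)}\geq(1-o(1))\,e^{-(1+\varepsilon)a}\,I,\qquad I:=e^{A_{X,\Delta}(v)+ta}\int_{k\leq\varepsilon d}e^{-k(\lambda+t)}\,d\omega.$$

Suppose that $t<-\varepsilon$. By \eqref{homothety} and the bound on the support of $\DHm_v$, the quantity $e^{A_{X,\Delta}(v)}\DHm_v([0,\varepsilon/2])$ is bounded below independently of $v$. Integrating over $\lambda\leq\varepsilon/2$ and $k\geq\varepsilon d-1$ gives
$$I\geq\mathrm{const}\cdot\exp\Big(|t|\big(\tfrac{\varepsilon d-1}{2}-a\big)\Big).$$
This contradicts \eqref{upper} for $N$ large.

So $t\geq-\varepsilon$, and $u'':=v+(t+2\varepsilon)\xi$ is centered at the vertex. As $\lambda+t+2\varepsilon\geq\varepsilon$, the range $k>\varepsilon d$ contributes a fraction $o(1)$ of the integral of $e^{-k(\lambda+t+2\varepsilon)}$. Using $e^y\geq(ey/m)^m$, we find
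$$I\geq(1-o(1))\,e^{-2\varepsilon a}e^{A(u'')}\frac{\vol(u'')}{\vol(\xi)}\geq(1-o(1))\,e^{-2\varepsilon a}\,\frac{e^m\,\nvol(C)}{m^m\,\vol(\xi)}.$$
Compare with \eqref{upper}, let $N\to\infty$ and then $\varepsilon\to0$. We get $\nvol(C)\leq m^m\vol(\xi)\prod w_i$, which is $(i)$.\qed

\subsection{Proof of $(iii)$ and of its equality case}

Passing to the universal cover preserves the slopes and multiplies the Chern numbers by $|\pi_1^\orb(X,\Delta)|$. From now on we assume that $(X,\Delta)$ is simply connected. We take $R$ and $\cS$ as in Lemma~\ref{surface}, and put $w_i:=\iota\mu_i$. Since $2mc_2-nc_1^2=c_1^2-2m\,\ch_2$, inequality $(iii)$ reads
\begin{equation}\label{ch2}
\gamma:=\frac{2\,\ch_2(\cE)\cdot\eta^{n-2}}{\eta^n}\leq\sum w_i^2.
\end{equation}

Refine the Harder--Narasimhan filtration of $\cE_{|\cS}$ so that its quotients $\cG_j$ are torsion free and stable. The bundles $\cG_j^{\vee\vee}$ carry Hermite--Einstein metrics \cite[Thm.~4.2]{ES18}. The Kobayashi--L\"ubke inequality and the Hodge index theorem give, on $\cS$,
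$$2\,\ch_2(\cE)\leq\sum_j2\,\ch_2(\cG_j^{\vee\vee})\leq\sum_j\frac{c_1(\cG_j)^2}{\rk\cG_j}\leq\Big(\sum w_i^2\Big)\eta^2.$$
This proves \eqref{ch2}.

Assume that equality holds. Then each $\cG_j$ is locally free and projectively flat, and $c_1(\cG_j)$ is proportional to $\eta$. As $\cS$ is simply connected and $\cG_j$ is stable, it has rank one. By points (4) and (3) of Lemma~\ref{surface}, the $w_i$ are integers and $\cE_{|\cS}\simeq\bigoplus\cO(w_i)$. By point (2), the dual isomorphism extends to a morphism $\bigoplus\cO(-w_i)\to\cE^\vee$ on $\cX$. Its determinant is a non-zero section of $\cO(\sum w_i-\iota)=\cO$, so it is an isomorphism.

Thus $\mathrm{Der}(R)$ is a free module. Since $R$ is klt, it is regular by the Zariski--Lipman theorem \cite[Thm.~1.1]{Dru14}. A regular positively graded ring is a polynomial ring, here on generators of degrees $w_i$. We conclude that $(X,\Delta)\simeq\cP(w)$.\qed

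\subsection{Proof of $(ii)$ and of its equality case}

We keep the same notation, and set $\chi_R(t):=\sum_k\dim R_k\,e^{-kt}$.

\begin{lemm}\label{hilbert}
For all $t>0$, we have $\chi_R(t)\leq\prod_i(1-e^{-w_it})^{-1}$.
\end{lemm}

\begin{proof}
Let $d_1\leq d_2\leq\cdots$ be the degrees of a homogeneous basis $f_1,f_2,\dots$ of $R$. Let $e_1\leq e_2\leq\cdots$ be the numbers $\sum\alpha_iw_i$ for $\alpha\in\N^m$. The functions $f_1,\dots,f_N$ span an equivariant trivial bundle on the cone, which descends to $\bigoplus_{i\leq N}\cO(-d_i)$. Filter it by the kernels of the jet maps on the cone. The $j$-th graded piece is a subsheaf of $\mathrm{Sym}^j\cE^\vee$. In multiples of $\cO(1)$, the slopes of this sheaf are the numbers $-\sum\alpha_iw_i$ with $|\alpha|=j$. Taking degrees, we get
$$d_1+\dots+d_N\geq e_1+\dots+e_N\qquad\text{for all }N.$$
By convexity, $e^{-td_i}-e^{-te_i}\leq-te^{-td_i}(d_i-e_i)$. Summation by parts gives the lemma.
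\end{proof}

As $t\to0$, we have $\chi_R(t)\sim\eta^nt^{-m}$. Hence $\eta^n\prod w_i\leq1$, which is $(ii)$.

For the equality case we need two more terms. Let $a_1,\dots,a_{n-2}$ be the degrees of the equations of $\cS$. Up to a bounded function,
$$\chi_R(t)\prod_j(1-e^{-a_jt})=\sum_{k\geq0}\chi(\cS,\cO(k))\,e^{-kt}.$$
Kawasaki's formula \cite{Kaw79} writes $\chi(\cS,\cO(k))$ as $\int_\cS e^{k\eta}\,\mathrm{td}(\cS)$ plus contributions from the non-trivial isotropy elements $g$. If $g$ acts non-trivially on $\cO(1)$, its contribution oscillates with $k$ and creates no pole at $t=0$. Otherwise $g$ acts trivially on $\omega_\cS$. It then lies in $\mathrm{SL}_2(\C)$, and contributes a positive multiple of $1/\det(1-g)>0$. Finally
$$\mathrm{td}(\cS)=\mathrm{td}(\cE)\prod_j\frac{1-e^{-a_j\eta}}{a_j\eta},\qquad\mathrm{td}=1+\frac{c_1}2+\frac{c_1^2}8-\frac{\ch_2}{12}+\cdots.$$
So there is $\kappa\geq0$ such that
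$$\chi_R(t)=\frac{\eta^n}{t^m}\Big(1+\frac\iota2t+\Big(\frac{\iota^2}8-\frac\gamma{24}+\kappa\Big)t^2+O(t^3)\Big).$$
On the other hand,
$$\prod_i\frac1{1-e^{-w_it}}=\frac1{t^m\prod w_i}\Big(1+\frac\iota2t+\Big(\frac{\iota^2}8-\frac{\sum w_i^2}{24}\Big)t^2+O(t^3)\Big).$$
If $\eta^n\prod w_i=1$, Lemma~\ref{hilbert} forces $\gamma\geq\sum w_i^2$. Then \eqref{ch2} is an equality, and $(X,\Delta)\simeq\cP(w)$.\qed

\subsection{Proof of the corollary}

The pair is again arbitrary. The numbers $y_i:=m\mu_i$ have sum $m$. Put $x':=m-nx$. By $(i)$, we have $\prod y_i\geq x^nx'$. If $x=1$, all the $y_i$ equal $1$ and we are done by the main theorem.

Assume that $x<1$. The inequality of arithmetic and geometric means gives $y_0\big(\frac{m-y_0}n\big)^n\geq x^nx'$, hence $y_i\leq y_0\leq x'$. Let $Q$ be the quadratic polynomial tangent to $\log$ at $x$ and equal to it at $x'$. Its leading coefficient is negative. As $\log'''>0$, we have $\log\leq Q$ on $(0,x']$, with equality only at $x$ and $x'$. Hence $\sum Q(y_i)\geq nQ(x)+Q(x')$. This means $\sum y_i^2\leq nx^2+x'^2$, or equivalently
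$$\sum_{i<j}(\mu_i-\mu_j)^2\leq n(1-x)^2,$$
with equality only if $y=(x',x,\dots,x)$. The inequality of the corollary and its equality case now follow from the main theorem.

It remains to compare $x$ with $\delta:=\min\{1,\delta(X,\Delta)\}$. Sharp comparisons of this kind are also given in \cite[Thm.~C]{NV26}. Let $v+\xi$ compute $\nvol(C)$, and write the mean of $\DHm_v$ as $nT/m$. Then $A_{X,\Delta}(v)\geq\delta nT/m$. We may assume that $T>0$, as otherwise $x=1$. By \eqref{homothety}, the distribution function of $\DHm_v$ crosses $\min\{1,(\lambda/T)^n\}$ at most once, from above. The two distributions have the same mean. Therefore
$$\int(1+\lambda)^{-m}\,\DHm_v(d\lambda)\geq\int_0^1\frac{ns^{n-1}\,ds}{(1+Ts)^m}=(1+T)^{-n}.$$
Since $1+\delta nT/m$ is the mean of $m-n\delta$ and of $n$ copies of $\delta(1+T)$, we get
$$\frac{\nvol(C)}{L^n}\geq\frac{(1+\delta nT/m)^m}{(1+T)^n}\geq\delta^n(m-n\delta).$$
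Hence $x\geq\delta$.\qed

\section{Examples}

\begin{exem}\label{wps}
Let $(X,\Delta)=\cP(w)/G$, with $G$ acting faithfully. The orbifold $\cP(w)$ is simply connected and has index $\iota=\sum w_i$. Its canonical extension is the Euler sequence, so $\cE=\bigoplus\cO(w_i)$. Hence
$$\mu_i=\frac{w_i}\iota,\qquad L^n=\frac{\iota^n}{|G|\prod w_i},\qquad2\,\ch_2\cdot L^{n-2}=\Big(\sum\mu_i^2\Big)L^n.$$
So $(ii)$ and $(iii)$ are equalities. The cone $C$ is a quasi-\'etale quotient of $\C^{n+1}$ by a group of order $\iota|G|$. By the finite degree formula \cite{XZ21}, $\nvol(C)=(n+1)^{n+1}/(\iota|G|)$. So $(i)$ is an equality as well.
\end{exem}

\begin{exem}
Let $H_0,H_1,H_2$ be lines in general position in $\PP^2$, and let $\Delta=\sum(1-\frac1{m_i})H_i$. This pair is a quotient of a weighted projective plane, with slopes proportional to the $1/m_i$. Equality in $(iii)$ reads
$$3c_2-c_1^2=-\frac12\sum_{i<j}\Big(\frac1{m_i}-\frac1{m_j}\Big)^2.$$
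This formula was found by direct computation in the last section of \cite{Dai25}.
\end{exem}

\begin{exem}
For $X=\PP(1,2,3)$, we have $(6c_2-2c_1^2)/c_1^2=-1/6$. Here $\delta=1/2$, so the bound of \cite{HI26} is $-1/2$. On the other hand $\nvol(C)/L^2=3/4$ and $x\approx0.674$, so the corollary gives the bound $-2(1-x)^2\approx-0.213$.
\end{exem}

\end{document}
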